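# A short proof of the capacity theorem for the AWGN channel with random battery recharges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaviv and Özgür proved that the capacity of the AWGN channel with Bernoulli($p$) battery recharges is $p$ times the limiting capacity of a family of memoryless "clipping" channels. We give a short proof. The converse is Fano's inequality followed by one averaging step. It needs no conversion of codes, no feedback channel, no law of large numbers and no truncation estimate. The direct part is a coupling of the two channels. The argument also covers noncausal transmitters and recharges at general renewal times.

## 1. The theorem

Logarithms are binary, and $x^k=(x_1,\dots,x_k)$. Fix a battery size $B>0$ and $p\in(0,1]$, and put $\pi_k=p(1-p)^{k-1}$ for $k\ge1$.

**The recharge channel.** Let $E_1=1$, and let $E_2,E_3,\dots$ be i.i.d. Bernoulli($p$). The battery is refilled at time $t$ when $E_t=1$. The output is $Y_t=X_t+Z_t$, where the $Z_t$ are i.i.d. $\mathcal N(0,1)$. The message $W$ is uniform on $\{1,\dots,M\}$, and $W$, $E=(E_t)$ and $Z=(Z_t)$ are independent.

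An $(M,n)$ code sends $X_t=f_t(W,E^t)$ for $t\le n$ and estimates $W$ from $(Y^n,E^n)$. It must satisfy $X_t^2\le B_t$, where $B_t=B$ if $E_t=1$ and $B_t=B_{t-1}-X_{t-1}^2$ otherwise.

An *epoch* runs from one recharge up to, but not including, the next. The battery constraint says exactly that

> the energy $\sum X_t^2$ spent in each epoch is at most $B$.

We impose this for every recharge pattern. This loses nothing, since $f_t$ can be set to $0$ on patterns of probability zero. The epoch lengths $L_1,L_2,\dots$ are i.i.d. with law $\pi$ and mean $1/p$.

The capacity $C_{\rm RBR}$ is the supremum of the rates $\frac1n\log M$ achievable with average error probability tending to $0$.

**The $N$-clipping channel.** This channel is memoryless, with input alphabet $\{u\in\mathbb R^N:\|u\|^2\le B\}$. Each use draws a length $L\sim\pi$ and standard Gaussian noise, independently of each other and of the input. The output is $(L,\,u^L+Z^L)$ if $L\le N$, and $L$ alone otherwise. Let $C_N$ be its capacity, and let $C_{\rm clp}=\sup_N C_N$.

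For a random vector or sequence $U$ independent of the noise, write
$$I_k(U)=I(U^k;U^k+Z^k).$$

**Theorem** (Shaviv and Özgür [1, Theorem 1 and Corollary 1]).
$$C_{\rm RBR}=p\,C_{\rm clp}=\lim_{N\to\infty}\ \max_{\|U^N\|^2\le B}\ \sum_{k=1}^N p^2(1-p)^{k-1}I_k(U).$$
The maximum is over laws of $U^N$ supported in the indicated ball.

## 2. Previous proofs and what is new

The proof in [1, Section IV] converts codes in both directions. Its converse has five steps:

1. Give the clipping transmitter feedback of the past lengths, and invoke the theorem that feedback does not increase capacity.
2. Build an encoder and a decoder for this feedback channel from a recharge code.
3. Compare the two error probabilities by summing over recharge patterns, treating the unfinished last epoch separately.
4. Control the number of epochs by the law of large numbers, and the longest epoch by a union bound, with $N$ growing with the blocklength.
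5. Apply Fano's inequality to the new code.

The direct part in [1] needs a second summation over patterns.

Shaviv, Özgür and Permuter [2] extended the capacity formulas to other memoryless channels and to feedback. I could consult only the abstract of [2], so I cannot compare with its proofs line by line. For general i.i.d. arrivals, Shaviv, Nguyen and Özgür [3] express the capacity as $\lim\frac1n\sup I(X^n;Y^n\mid E^n)$, which still has to be evaluated to give the theorem.

For a *noncausal* transmitter on an erasure channel, [4, Appendix A] splits the output into epochs, maximizes over each epoch separately, and applies a law of large numbers. In our setting that method gives only the noncausal capacity, which is in general strictly larger [1, Proposition 1].

**The contribution here is the proof.** We drop steps 1–4 and apply Fano's inequality to the original code. We index each epoch by the recharge history at its start, and we average over its length *before* maximizing over its input. That average is, term by term, the expression for the clipping capacity. This gives an explicit bound at every blocklength: each $(M,n)$ code with error probability $\varepsilon$ satisfies
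$$(1-\varepsilon)\log M\le \bigl(1+(n-1)p\bigr)\,C_{\rm clp}+1. \tag{1}$$
In the direct part, a coupling replaces the summation over patterns.

Some ingredients are borrowed. The transmission scheme is that of [1]. Continuing a history with zeros also appears in [1], where it defines the encoder in step 2. The split into epochs is as in [4], and the averaging is modelled on the usual proof of Wald's identity. No result of [1]–[4] is used.

## 3. The proof

### 3.1. The one coding theorem used

Shannon's theorem says that a memoryless channel with standard Borel alphabets has capacity $\sup I(\text{input};\text{output})$, the supremum being over input laws [5, Chapter 19]. It is also the starting point of [1]. Since $L$ is independent of the input, it gives
$$C_N=\sup_{\|U^N\|^2\le B}\ \sum_{k=1}^N\pi_k I_k(U). \tag{2}$$

Padding inputs with zeros shows that $C_N$ is nondecreasing. It is bounded because $I_k(U)\le\frac k2\log(1+B/k)\le\frac B2\log e$. So $C_N\to C_{\rm clp}<\infty$, which is the second equality of the theorem. (The supremum is attained; see the remark at the end of this section.)

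For every random sequence $U$ with $\sum_jU_j^2\le B$, we have
$$\sum_{k\ge1}\pi_kI_k(U)\le C_{\rm clp}, \tag{3}$$
because the $N$th partial sum is at most $C_N$.

### 3.2. Converse: $C_{\rm RBR}\le p\,C_{\rm clp}$

Fix an $(M,n)$ code with error probability $\varepsilon$. Let the channel keep running after time $n$, with $f_t=0$ for $t>n$.

Let $\mathcal S$ be the set of binary strings of length at most $n$ that begin and end with $1$. These are the histories at which an epoch can start by time $n$. For $s\in\mathcal S$ of length $|s|=t$, define
$$U_s=\bigl(f_t(W,s),\ f_{t+1}(W,s0),\ f_{t+2}(W,s00),\ \dots\bigr).$$
This is what the transmitter would send if no further recharge came. It is a function of $W$ alone, and $\|U_s\|^2\le B$ by the battery constraint.

Let $A_{s,k}$ be the event that $E$ begins with $s\,0^{k-1}1$. Then
$$\Pr(A_{s,k})=\Pr(E^{|s|}=s)\,\pi_k .$$
On this event an epoch of length $k$ starts at time $|s|$. By causality, its input consists of the first $k$ entries of $U_s$.

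Now condition on $E=e$, which does not change the law of $(W,Z)$. The epochs that start by time $n$ correspond one-to-one to the pairs $(s,k)$ with $e\in A_{s,k}$. Their output blocks $V_1,\dots,V_r$ together contain $Y^n$. Given $W$, these blocks are independent, because they use disjoint noise samples. So, given $E=e$, the differential entropies satisfy $h(V^r)\le\sum_i h(V_i)$ and $h(V^r\mid W)=\sum_i h(V_i\mid W)$. Therefore
$$I(W;Y^n\mid E=e)\le\sum_{i=1}^r I(W;V_i\mid E=e)=\sum_{s\in\mathcal S}\sum_{k\ge1}\mathbf 1\{e\in A_{s,k}\}\,I_k(U_s). \tag{4}$$

Average over $e$ and apply (3) to each $U_s$:
$$I(W;Y^n\mid E)\le\sum_{s\in\mathcal S}\Pr(E^{|s|}=s)\sum_{k\ge1}\pi_kI_k(U_s)\le C_{\rm clp}\sum_{t=1}^n\Pr(E_t=1). \tag{5}$$

The last sum equals $1+(n-1)p$. Since $W$ is independent of $E$, Fano's inequality gives $(1-\varepsilon)\log M\le I(W;Y^n\mid E)+1$. This proves (1). Divide by $n$, and let $n\to\infty$ and $\varepsilon\to0$. ∎

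### 3.3. Direct part: $C_{\rm RBR}\ge p\,C_{\rm clp}$

Fix $N$, a rate $R<C_N$ and $\theta\in(0,p)$. Put $m=\lfloor\theta n\rfloor$. Take $N$-clipping codes of length $m$, rate at least $R$ and error probability $\delta_m\to0$.

In the $j$th slot of the $i$th epoch, send the $j$th coordinate of the $i$th letter of the codeword. Send $0$ if $j>N$ or $i>m$. This rule is causal and spends at most $B$ in each epoch.

Suppose first that there is no deadline. The receiver records the lengths and outputs of the first $m$ epochs, and discards the outputs of those longer than $N$. The lengths are i.i.d. with law $\pi$ and independent of $(W,Z)$, and different epochs use disjoint noise samples. So, given the message, this record has exactly the law of the output of $m$ uses of the clipping channel. The clipping decoder applied to it errs with probability $\delta_m$.

The real receiver stops at time $n$. It has the same record whenever $L_1+\dots+L_m<n$, since the $(m+1)$st recharge has then occurred by time $n$. In that case it applies the clipping decoder, and otherwise it guesses. Its error probability is at most
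$$\delta_m+\Pr(L_1+\dots+L_m\ge n).$$
This tends to $0$, because $(L_1+\dots+L_m)/n\to\theta/p<1$ in probability.

Thus $\theta R$ is achievable. Let $\theta\uparrow p$ and $R\uparrow C_N$, and take the supremum over $N$. This completes the proof of the theorem. ∎

*Remark.* The proof never needs a maximizer in (2), but one exists, which justifies writing "max" as in [1]. The laws on the ball form a weakly compact set. Under weak convergence, the density of $U^k+Z^k$ converges at each point $y$. It stays between $c\,e^{-\|y\|^2}$ and $c'e^{-\|y\|^2/4}$, where $c,c'>0$ depend only on $k$ and $B$. By dominated convergence, $I_k(U)=h(U^k+Z^k)-h(Z^k)$ is weakly continuous.

## 4. Two variants

These are not needed for the theorem. They show where its hypotheses enter.

**Renewal recharges.** Let the epoch lengths be i.i.d. with any law $\pi$ on the positive integers with finite mean $\mu$. Define the clipping channels using this $\pi$. Then the capacity is $C_{\rm clp}/\mu$.

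*Proof.* The identity $\Pr(A_{s,k})=\Pr(E^{|s|}=s)\pi_k$ is the renewal property, so (5) still holds. The elementary renewal theorem states that $\frac1n\sum_{t\le n}\Pr(E_t=1)\to1/\mu$, which gives the converse. Section 3.3 applies with $p$ replaced by $1/\mu$. ∎

**Noncausal transmitter** [1, Theorem 2]. Return to Bernoulli recharges, but allow $X_t=f_t(W,E^n)$. Put $c_k=\max_{\|U^k\|^2\le B}I_k(U)$. Then the capacity is $p\sum_{k\ge1}\pi_kc_k$.

*Proof.* Given $E=e$, the input in an epoch of length $k$ is a function of $W$ with energy at most $B$. So the upper bound in (4) holds with $c_k$ in place of $I_k(U_s)$. Averaging gives (1) with $\sum_k\pi_kc_k$ in place of $C_{\rm clp}$.

For the direct part, consider the memoryless channel whose input is a list $(u_{(1)},\dots,u_{(N)})$ with $u_{(k)}\in\mathbb R^k$ and $\|u_{(k)}\|^2\le B$. Its output is $(L,\,u_{(L)}+Z^L)$ if $L\le N$, and $L$ otherwise. By Shannon's theorem its capacity is $\sum_{k\le N}\pi_kc_k$.

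Use a code for this channel in Section 3.3. In epoch $i\le m$, send entry $L_i$ of the $i$th list, provided $L_i\le N$ and the next recharge occurs by time $n$. Otherwise send zeros. When $L_1+\dots+L_m<n$, the first $m$ epochs agree with the experiment without a deadline, so the same error bound applies. Let $N\to\infty$. ∎
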